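\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hH}{\hat{H}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the strong laws for the largest nearest-neighbour link and connectivity threshold in a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
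\maketitle

\begin{abstract}
Sample $n$ independent points from a convex polytope $A\subset\R^d$, and join two of them when their distance is at most $r$. Let $L_{n,k}$ be the value of $r$ at which the minimum degree reaches $k$, and $M_{n,k}$ the value at which the graph becomes $k$-connected. Penrose and Yang found the almost sure asymptotics of both thresholds, allowing a non-uniform density and any $k=k(n)=o(n)$ for which $k(n)/\log n$ has a limit in $[0,\infty]$. We give a short, self-contained proof of their theorems under the same hypotheses. The main step is a deterministic criterion for a convex set to remain connected at range $r$ after removal of a subset of locally small volume. It replaces the Peierls argument, the topology and the Brunn--Minkowski inequality in the original proof.
\end{abstract}

\section{Introduction}

Given $\X\subset\R^d$ and $r>0$, the \emph{geometric graph} $G(\X,r)$ has the elements of $\X$ as its vertices, two of them being adjacent when their Euclidean distance is at most $r$. Our subject is this graph when $\X$ is a random sample $\X_n$ of $n$ points from a convex polytope $A$. As $r$ increases, the minimum degree first reaches $k$ at the \emph{largest $k$-nearest-neighbour link} $L_{n,k}$, and the graph first becomes $k$-connected at the \emph{$k$-connectivity threshold} $M_{n,k}$.

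Strong laws of large numbers for these thresholds are due to Penrose \cite{LNNL,MST,RGG} when $A$ is smoothly bounded or a cube. General convex polytopes were treated by Penrose and Yang \cite{PY}, in work later published with Higgs \cite{PYH}. For $d\ge2$ the two thresholds obey the same law, and the limiting constant is a maximum over the faces of $A$. The contribution of a face depends on its dimension, on the solid angle of $A$ along it, and on the infimum of the density over it.

The hard part is the upper bound on $M_{n,k}$. In \cite{PY}, as in \cite{RGG}, separating sets are divided into two classes according to their diameter. Small ones are ruled out by discretisation and the Brunn--Minkowski inequality, using a partition of $A$ into neighbourhoods of its faces on a hierarchy of scales. Large ones are ruled out by a Peierls count of connected boundaries. This needs the unicoherence of $A$ and a study of the components of the complement of a ball in $A$.

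We shall prove the same theorems without classifying or counting separating sets. Delete at most $k$ sample points, and let $E$ be the part of $A$ lying further than $\eps r$ from all remaining points. When $r$ is above the claimed threshold, one union bound shows that $E$ is small in every window with diameter of order $r$: its volume there is less than that of a ball of radius $r$ intersected with the local cone of $A$. We then show deterministically (Proposition \ref{p:crit}) that no such set can disconnect $G(A,r)$. Indeed, $E$ is too small to block all the radial paths out of any point, so every component fills a positive fraction of a window. It is also too small to block all the straight paths between two such components.

Two smaller changes shorten the rest of the argument. A single lemma on linear inequalities (Lemma \ref{l:cone}) takes the place of the hierarchical partition, and a common normalisation lets us treat slowly and rapidly growing $k(n)$ together. Apart from basic facts about polytopes and Poisson processes, we use only Stirling's formula, the Borel--Cantelli lemma and Lebesgue's differentiation theorem.

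\section{Statement of results}
\label{s:results}

Fix $d\in\N$. The following objects and assumptions are in force throughout.
\begin{itemize}
\item $A\subset\R^d$ is a compact convex polytope with non-empty interior.
\item $\mu$ is a probability measure on $A$ with density $f$. The restriction $f|_A$ is continuous at each point of $\partial A$, and $f_0:=\operatorname{ess\,inf}_A f>0$.
\item $X_1,X_2,\ldots$ are independent with law $\mu$, and $(Z_t)_{t\ge0}$ is a unit rate Poisson counting process independent of them.
\item $k:\N\to\N$ satisfies $k(n)/n\to0$ and $k(n)/\log n\to\beta$ for some $\beta\in[0,\infty]$.
\end{itemize}
Put $\X_n:=\{X_1,\ldots,X_n\}$ and $\Po_t:=\{X_1,\ldots,X_{Z_t}\}$, so that $\Po_t$ is a Poisson process with intensity $t\mu$. We write $\X(Q)$ for the number of points of $\X$ in $Q$. Also $B(x,r)$ denotes a closed Euclidean ball, $o$ the origin, $\Vol$ Lebesgue measure, and $\theta_d:=\Vol(B(o,1))$.

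A graph with more than $k$ vertices is \emph{$k$-connected} if it is still connected after deletion of any set of fewer than $k$ vertices. For $k<n$ define
\begin{align*}
L_{n,k}&:=\inf\{r>0:\X_n(B(x,r))\ge k+1\text{ for all }x\in\X_n\},\\
M_{n,k}&:=\inf\{r>0:G(\X_n,r)\text{ is $k$-connected}\}.
\end{align*}
A vertex of degree less than $k$ can be isolated by deleting its neighbours, so
\begin{equation}\label{e:LM}
L_{n,k}\le M_{n,k}.
\end{equation}

Let $\Phi^*(A)$ be the set of non-empty faces of $A$, including $A$ itself. A face $\ph$ has dimension $D(\ph)$ and relative interior $\ph^o$ (with $\ph^o=\ph$ for a vertex). Near each $x\in\ph^o$, the set $A$ coincides with $x+\cK_\ph$, where $\cK_\ph$ is a closed convex cone depending only on $\ph$. The \emph{angular volume} of $\ph$ is
\[
\rho_\ph:=\Vol(\cK_\ph\cap B(o,1))>0 .
\]
Set $f_A:=f_0$, and $f_\ph:=\inf_\ph f$ for $\ph\ne A$. By continuity at the boundary, $f_\ph\ge f_0$ for every face.

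Finally, let $H(t):=1-t+t\log t$ for $t>0$, and $H(0):=1$. For $a,x\ge0$, let $\hH_a(x)$ be the unique $y\ge a$ with $yH(a/y)=x$, where $\hH_0(0):=0$. In particular $\hH_a(0)=a$ and $\hH_0(x)=x$.

The next two results are Theorems 2.1 and 2.5 of \cite{PY}.

\begin{theo}\label{t:L}
Almost surely,
\begin{align}
\lim_{n\to\infty}\frac{nL_{n,k(n)}^d}{k(n)}&=\max_{\ph\in\Phi^*(A)}\frac{1}{f_\ph\rho_\ph}&&\text{if }\beta=\infty;\label{e:inf}\\
\lim_{n\to\infty}\frac{nL_{n,k(n)}^d}{\log n}&=\max_{\ph\in\Phi^*(A)}\frac{\hH_\beta(D(\ph)/d)}{f_\ph\rho_\ph}&&\text{if }\beta<\infty.\label{e:fin}
\end{align}
\end{theo}

\begin{theo}\label{t:M}
Suppose $d\ge2$. Then almost surely \eqref{e:inf} and \eqref{e:fin} hold with $M_{n,k(n)}$ in place of $L_{n,k(n)}$.
\end{theo}

For example, take $k$ constant and $\mu$ uniform on a polyhedron in $\R^3$ whose smallest dihedral angle is $\alpha$. Then $nL_{n,k}^3/\log n$ and $nM_{n,k}^3/\log n$ both tend to $\Vol(A)\max(1/\pi,1/(2\alpha))$.

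\begin{remk}
In \cite{PY} the upper bound in Theorem \ref{t:L} is deduced from Penrose's strong law for the coverage threshold \cite[Theorem 4.2]{Cov}, which we do not use. On the other hand, \cite{PY} also contains general bounds for a class of metric spaces, whereas our argument is Euclidean. Among later results, \cite{Fluct} gives limiting distributions for smooth domains and polygons, and \cite{Hu} treats spheres uniformly in the dimension. Both concern fixed $k$, and neither covers general polytopes.
\end{remk}

\begin{remk}
Several of our ingredients are borrowed. The lower bound by packing disjoint balls, and the passage to a subsequence, follow \cite{RGG,Cov,PY}, although we streamline the details. Bounding the number of sparse cells of a fine grid that can lie close together is a standard device; see \cite{RGG,BBKMW,BBPP}. The distance estimate in Lemma \ref{l:cone} is a case of Hoffman's bound \cite{Hoff}. In the proof of Proposition \ref{p:crit}, Step 1 is in the spirit of the random path method for constructing flows \cite[Chapter 2]{LP}. Step 2 is a canonical path argument \cite{JS}, and yields a crude version of the isoperimetric inequality for convex bodies in \cite{LS}. What we believe to be new is Proposition \ref{p:crit} itself, with its sharp volume threshold, and the reduction of Theorem \ref{t:M} to it.
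\end{remk}

\section{Proofs}

We first put the two cases of the theorems into a common form. Set
\[
(a_n,\kappa,\lambda):=\begin{cases}(\log n,\ \beta,\ 1)&\text{if }\beta<\infty,\\ (k(n),\ 1,\ 0)&\text{if }\beta=\infty.\end{cases}
\]
Then $a_n\to\infty$, $a_n/n\to0$, $k(n)/a_n\to\kappa$ and $(\log n)/a_n\to\lambda$. Define
\[
b_\ph:=\lambda D(\ph)/d,\qquad h_\ph:=\hH_\kappa(b_\ph),\qquad \gamma:=\max_{\ph\in\Phi^*(A)}\frac{h_\ph}{f_\ph\rho_\ph}>0.
\]
Since $\hH_1(0)=1$, the theorems assert in both cases that $nL_{n,k(n)}^d/a_n\to\gamma$ and $nM_{n,k(n)}^d/a_n\to\gamma$.

For $y>0$ put $I(y):=yH(\kappa/y)$. This function is positive for $y\ne\kappa$ and strictly increasing for $y\ge\kappa$. Hence
\begin{equation}\label{e:I}
I(y)<b_\ph\ \text{ if }\kappa\le y<h_\ph;\qquad I(y)>b_\ph\ \text{ if }y>h_\ph.
\end{equation}

To obtain almost sure statements we group the integers into \emph{blocks}. If $\beta=\infty$, the blocks are singletons. If $\beta<\infty$, they are the non-empty sets of the form $\{n\in\N:j\le(\log n)^2<j+1\}$, $j=0,1,\ldots$. Let $m(n)$ be the least element of the block containing $n$, and let $\cM:=\{m(n):n\in\N\}$. In both cases $m(n)/n\to1$, $a_{m(n)}/a_n\to1$, and
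\begin{equation}\label{e:sum}
\sum_{m\in\cM}e^{-ca_m}<\infty\qquad\text{for every }c>0.
\end{equation}
From now on $m$ denotes a large element of $\cM$, and $o(1)$ and $O(\cdot)$ refer to $m\to\infty$. Let $k^-_m$ and $k^+_m$ be the minimum and maximum of $k(\cdot)$ on the block of $m$. Then $k^\pm_m/a_m\to\kappa$.

Since $Z_t/t\to1$ almost surely, for each $\eps\in(0,1)$ we have almost surely that
\begin{equation}\label{e:sand}
\Po_{(1-\eps)m(n)}\subset\X_n\subset\Po_{(1+\eps)m(n)}\qquad\text{for all large }n.
\end{equation}
Given $u>0$, we shall use the radii $r_m:=(ua_m/m)^{1/d}$. They tend to zero and satisfy
\begin{equation}\label{e:r}
nr_{m(n)}^d/a_n\to u,\qquad r_m^{-D(\ph)}=e^{(b_\ph+o(1))a_m}.
\end{equation}

The lower and upper bounds both rest on the next two lemmas, one probabilistic and one geometric.

\begin{lemm}[Poisson estimates]\label{l:Po}
Let $y>0$, and let $k_m\in\N$ satisfy $k_m/a_m\to\kappa$. Then
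\[
\Pr[Z_{ya_m}=k_m]=e^{-(I(y)+o(1))a_m}.
\]
The same estimate holds for $\Pr[Z_{ya_m}\le k_m]$ if $y>\kappa$, and for $\Pr[Z_{ya_m}\ge k_m]$ if $y<\kappa$.
\end{lemm}

\begin{proof}
By Stirling's formula, $\log\Pr[Z_t=k]=-tH(k/t)+O(1+\log k)$ uniformly in $t>0$ and $k\in\N$. As $H$ is continuous on $[0,\infty)$, the first claim follows. Moreover $\Pr[Z_t=i-1]/\Pr[Z_t=i]=i/t$. So in each of the two tails, the terms decrease geometrically away from $k_m$, with ratio at most $\kappa/y+o(1)$ or $y/\kappa+o(1)$ respectively. Each tail is therefore within a bounded factor of $\Pr[Z_{ya_m}=k_m]$.
\end{proof}

\begin{lemm}[Local cones]\label{l:cone}
There are constants $C,s_0>0$ such that for every $x\in A$ and $s\in(0,s_0)$, some $\ph\in\Phi^*(A)$ satisfies
\[
\dist(x,\ph)\le Cs\qquad\text{and}\qquad x+(\cK_\ph\cap B(o,s))\subset A.
\]
In particular $\mu(B(x,s))\ge c_0s^d$, where $c_0:=f_0\min_\ph\rho_\ph$.
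\end{lemm}

\begin{proof}
Write $A=\{z:\ell_i(z)\ge0,\ 1\le i\le q\}$, where the $\ell_i$ are affine functions with gradients of unit length. Let $\delta$ be the least positive value taken by any $\ell_i$ at any vertex of $A$, and put $s_0:=\delta/q$. Given $x$ and $s$, set
\[
J:=\{i:\ell_i(x)\le s\},\qquad \ph:=\{z\in A:\ell_i(z)=0\text{ for all }i\in J\}.
\]
Express $x$ as a convex combination $\sum_v t_vv$ of the vertices. Each vertex $v\notin\ph$ has $\sum_{i\in J}\ell_i(v)\ge\delta$, while $\sum_{i\in J}\ell_i(x)\le qs$. Hence $\sum_{v\notin\ph}t_v\le qs/\delta<1$. So $\ph$ contains a vertex $v_0$, and is a non-empty face. Replacing every $v\notin\ph$ by $v_0$ in the convex combination gives a point of $\ph$ within distance $(qs/\delta)\diam(A)$ of $x$.

Now let $w\in\cK_\ph$ with $\|w\|\le s$. If $i\in J$, then $\ell_i$ vanishes on $\ph$ and is non-negative on $A$. It is therefore non-decreasing in the direction $w$, so $\ell_i(x+w)\ge\ell_i(x)\ge0$. If $i\notin J$, then $\ell_i(x+w)\ge\ell_i(x)-s>0$. Thus $x+w\in A$.
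\end{proof}

\subsection{The lower bound}

\begin{lemm}\label{l:pack}
Let $\ph\in\Phi^*(A)$ and $\eps>0$. There exists $c>0$ such that for all small $r>0$, there are at least $cr^{-D(\ph)}$ disjoint balls of radius $r$ with centres in $A$, each of $\mu$-measure at most $(1+\eps)f_\ph\rho_\ph r^d$.
\end{lemm}

\begin{proof}
Give $\ph$ its $D(\ph)$-dimensional Lebesgue measure (counting measure if $\ph$ is a vertex). For almost every $x\in\ph^o$ we have $r^{-d}\mu(B(x,r))\to\rho_\ph f(x)$ as $r\downarrow0$, and the set $\{x\in\ph^o:f(x)<(1+\eps)f_\ph\}$ has positive measure. If $\ph\ne A$, both facts follow from continuity. If $\ph=A$, they follow from Lebesgue's differentiation theorem and the definition of $f_0$. Hence for some $r_0>0$ the set
\[
\Lambda:=\{x\in\ph^o:\mu(B(x,r))\le(1+\eps)f_\ph\rho_\ph r^d\text{ for all }r<r_0\}
\]
has positive measure. For $r<r_0$, take as centres a maximal subset of $\Lambda$ with all pairwise distances greater than $2r$. The balls of radius $2r$ about these centres cover $\Lambda$, so there are at least $cr^{-D(\ph)}$ of them.
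\end{proof}

\begin{prop}\label{p:low}
Almost surely, $\liminf_{n\to\infty}nL_{n,k(n)}^d/a_n\ge\gamma$.
\end{prop}

\begin{proof}
Let $\ph$ attain the maximum defining $\gamma$. Fix $u\in(0,\gamma)$, and let $\eps\in(0,1)$ be small enough that
\[
y:=(1+\eps)^2uf_\ph\rho_\ph<h_\ph.
\]
Let $B(x_i,r_m)$, $1\le i\le N_m$, be the balls given by Lemma \ref{l:pack}, and define
\[
\xi_i:=\Po_{(1-\eps)m}(B(x_i,\eps r_m)),\qquad \eta_i:=\Po_{(1+\eps)m}(B(x_i,r_m)).
\]
The $2N_m$ variables $\xi_i$ and $\eta_i-\xi_i$ are independent and Poisson. We have $\E\eta_i\le ya_m$, and by Lemma \ref{l:cone}, $\E\xi_i\ge c_1a_m$ for a constant $c_1>0$. Let $F_i:=\{\xi_i\ge1,\ \eta_i\le k^-_m\}$. We claim that $\Pr[\bigcap_iF_i^c]$ is summable over $m\in\cM$.

If $y<\kappa$, one ball suffices. By Lemma \ref{l:Po},
\[
\Pr[F_1^c]\le e^{-c_1a_m}+e^{-(I(y)+o(1))a_m},
\]
and this is summable by \eqref{e:sum}.

If $y\ge\kappa$, add an independent Poisson variable to $\eta_i$ so that the sum $\eta_i'$ has mean exactly $ya_m$. Given $\eta_i'=k^-_m$, the variable $\xi_i$ is binomial with $k^-_m\ge1$ trials and success probability at least $c_1/y$. Hence
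\[
\Pr[F_i]\ge(c_1/y)\Pr[Z_{ya_m}=k^-_m]=e^{-(I(y)+o(1))a_m}.
\]
By independence and \eqref{e:r},
\[
\Pr\Big[\bigcap_iF_i^c\Big]\le\exp\big(-e^{(b_\ph-I(y)+o(1))a_m}\big).
\]
Since $I(y)<b_\ph$ by \eqref{e:I}, this is at most $e^{-a_m}$ for large $m$, and the claim follows.

By the Borel--Cantelli lemma and \eqref{e:sand}, almost surely for all large $n$ the following holds with $m=m(n)$. For some $i$, the sample $\X_n$ has a point $X$ in $B(x_i,\eps r_m)$ and at most $k(n)$ points in $B(x_i,r_m)$. The latter ball contains $B(X,(1-\eps)r_m)$, so $L_{n,k(n)}\ge(1-\eps)r_m$. By \eqref{e:r}, the lower limit in the statement is at least $(1-\eps)^du$. Let $\eps\downarrow0$ and $u\uparrow\gamma$ along sequences.
\end{proof}

\subsection{Proof of Theorem \ref{t:L}}

The next lemma is all the probability we need for the upper bounds in both theorems.

\begin{lemm}[Holes are locally small]\label{l:holes}
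Let $u>\gamma$ and $R\in\N$, and let $\eps\in(0,1)$ be small enough that
\begin{equation}\label{e:eps}
y_\ph:=(1-\eps)^2uf_\ph(\rho_\ph-\eps)>h_\ph\qquad\text{for all }\ph\in\Phi^*(A).
\end{equation}
Almost surely, for all large $n$ the following holds with $r=r_{m(n)}$. Let $S\subset\X_n$ have at most $k(n)$ elements, and put
\[
E_S:=\{z\in A:\dist(z,\X_n\setminus S)>\eps r\}.
\]
Then for every $x\in A$ there is a face $\ph\in\Phi^*(A)$ such that
\begin{equation}\label{e:holes}
x+(\cK_\ph\cap B(o,Rr))\subset A\qquad\text{and}\qquad\Vol(E_S\cap B(x,2Rr))\le(\rho_\ph-\eps)r^d.
\end{equation}
\end{lemm}

\begin{proof}
Given $m$, write $r=r_m$. Partition $\R^d$ into a grid of half-open cubes of diameter $\eps r$, and call their intersections with $A$ \emph{cells}. Put $C':=(C+2)R+1$, with $C$ as in Lemma \ref{l:cone}. A \emph{$\ph$-patch} is a union of cells that has volume at least $(\rho_\ph-\eps)r^d$ and lies within distance $C'r$ of a single point of $\ph$.

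We can cover $\ph$ by $O(r^{-D(\ph)})$ balls of radius $r$. Each $\ph$-patch lies in one of the concentric balls of radius $(C'+1)r$, and each of these meets $O(1)$ cells. So there are $O(r^{-D(\ph)})$ $\ph$-patches.

For large $m$ we have $f\ge(1-\eps)f_\ph$ almost everywhere on every $\ph$-patch. This is clear if $\ph=A$, and otherwise follows from the continuity assumption and the compactness of $\ph$. Thus the number of points of $\Po_{(1-\eps)m}$ in a $\ph$-patch is Poisson with mean at least $y_\ph a_m$, where $y_\ph>h_\ph\ge\kappa$. By Lemma \ref{l:Po} and \eqref{e:r}, the probability that some $\ph$-patch contains at most $k^+_m$ of these points is at most
\[
e^{(b_\ph-I(y_\ph)+o(1))a_m}.
\]
This is summable over $m\in\cM$, by \eqref{e:I} and \eqref{e:sum}. By the Borel--Cantelli lemma and \eqref{e:sand}, almost surely for all large $n$, every patch of every face (at scale $r=r_{m(n)}$) contains more than $k(n)$ points of $\X_n$.

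Fix such an $n$, large enough that also $Rr<s_0$. Given $S$ and $x$, take the face $\ph$ from Lemma \ref{l:cone} with $s=Rr$. Let $Q$ be the union of the cells meeting $E_S\cap B(x,2Rr)$. A cell meeting $E_S$ contains no point of $\X_n\setminus S$, so $\X_n(Q)\le k(n)$, and $Q$ is not a $\ph$-patch. But $Q$ lies within distance $C'r$ of the point of $\ph$ nearest to $x$. Therefore $\Vol(Q)<(\rho_\ph-\eps)r^d$, which gives \eqref{e:holes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L}]
Let $u>\gamma$, let $\eps$ satisfy \eqref{e:eps}, and take $n$ and $r$ as in Lemma \ref{l:holes} with $R=1$. Suppose that for some $x\in A$ the set $S:=\X_n\cap B(x,(1+\eps)r)$ has at most $k(n)$ elements. Then $A\cap B(x,r)\subset E_S$. By the first part of \eqref{e:holes}, $A\cap B(x,r)$ has volume at least $\rho_\ph r^d$, and this contradicts the second part. Hence $L_{n,k(n)}\le(1+\eps)r$, and by \eqref{e:r}, almost surely
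\[
\limsup_{n\to\infty}nL_{n,k(n)}^d/a_n\le(1+\eps)^du.
\]
Let $\eps\downarrow0$ and $u\downarrow\gamma$ along sequences, and combine with Proposition \ref{p:low}.
\end{proof}

\subsection{A general connectivity criterion}

This subsection is deterministic, and $A$ may be any closed convex subset of $\R^d$. The graphs considered here have infinitely many vertices; as usual, a graph is connected if any two vertices are joined by a finite path.

\begin{prop}\label{p:crit}
Let $d\ge2$ and $\eps>0$, and let $R\ge3$ be an integer with
\begin{equation}\label{e:R}
\eps^2R^{d-1}>4^{d+1}\theta_d^2.
\end{equation}
Let $r>0$ and let $E\subset A$ be a Borel set. Suppose that for every $x\in A$ there is a closed cone $\cK$ with apex $o$ such that
\begin{equation}\label{e:hyp}
x+(\cK\cap B(o,Rr))\subset A\quad\text{and}\quad\Vol(E\cap B(x,2Rr))\le\Vol(\cK\cap B(o,r))-\eps r^d.
\end{equation}
Then $G(A\setminus E,r)$ is connected.
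\end{prop}

\begin{proof}
By scaling we may take $r=1$. Put $V:=A\setminus E$. For $x\in V$, let $U_x$ be the set of points of $B(x,R)$ in the same component of $G(V,1)$ as $x$. Components are relatively open in $V$, so $U_x$ is a Borel set.

\medskip
\emph{Step 1: $\Vol(U_x)\ge\eps R^d$ for all $x\in V$.}
Translate so that $x=o$, and let $\cK$ be as in \eqref{e:hyp}. For integers $0\le i<R^d$, consider the disjoint shells
\[
\Sigma_i:=\{z\in\cK:i<\|z\|^d\le i+1\}\subset A\cap B(o,R),
\]
and the bijections $T_i:\Sigma_0\to\Sigma_i$ given by
\[
T_i(z):=(i+\|z\|^d)^{1/d}\,\frac{z}{\|z\|}.
\]
In the coordinates $(\|z\|^d,z/\|z\|)$, volume is the product of Lebesgue measure on $(0,\infty)$ and a measure on the sphere, and $T_i$ is a shift of the first coordinate. So $T_i$ preserves volume. Also $(t+1)^{1/d}\le t^{1/d}+1$ for $t\ge0$, so consecutive terms of the sequence
\begin{equation}\label{e:path}
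o,\ T_0(z),\ T_1(z),\ \ldots,\ T_{R^d-1}(z)
\end{equation}
are at distance at most $1$.

The set of $z\in\Sigma_0$ for which \eqref{e:path} meets $E$ has volume at most
\[
\sum_i\Vol(E\cap\Sigma_i)\le\Vol(E\cap B(o,R))\le\Vol(\Sigma_0)-\eps.
\]
So the remaining $z\in\Sigma_0$ form a set $\Sigma^*$ of volume at least $\eps$, and for these $z$ the sequence \eqref{e:path} is a path in $G(V,1)$. Hence $U_x$ contains the $R^d$ disjoint sets $T_i(\Sigma^*)$, each of volume at least $\eps$.

\medskip
\emph{Step 2: if $x,x'\in V$ and $\|x-x'\|\le R$, then $x$ and $x'$ are in the same component.}
Suppose not. Both $U_x$ and $U_{x'}$ lie in the convex set $A\cap B(x,2R)$. For $(v,w)\in U_x\times U_{x'}$, the points
\[
v+\frac{i}{4R}(w-v),\qquad i=0,1,\ldots,4R,
\]
also lie in this set, and consecutive ones are at distance at most $1$. They cannot form a path in $G(V,1)$, so one of them, with $0<i<4R$, lies in $E\cap B(x,2R)$.

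For fixed $t$, the linear map $(v,w)\mapsto(v+t(w-v),\,w-v)$ preserves volume in $\R^{2d}$. Also $\Vol(E\cap B(x,2R))\le\theta_d$ by \eqref{e:hyp}, and $\|w-v\|\le4R$. Thus each value of $i$ accounts for a set of pairs $(v,w)$ of volume at most $\theta_d\cdot\theta_d(4R)^d$. Summing over $i$ and using Step 1, we get
\[
\eps^2R^{2d}\le\Vol(U_x)\Vol(U_{x'})\le\theta_d^2(4R)^{d+1},
\]
contrary to \eqref{e:R}.

\medskip
\emph{Step 3: conclusion.}
For every $x\in A$, \eqref{e:hyp} shows that $E$ cannot contain $x+(\cK\cap B(o,1))$. So every point of $A$ is within distance $1$ of a point of $V$. Given two points of $V$, divide the segment between them into pieces of length at most $1$, and replace each division point by a point of $V$ within distance $1$ of it. Consecutive points of the resulting sequence are at distance at most $3\le R$, so by Step 2 they all lie in one component.
\end{proof}

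The assumption $d\ge2$ serves only to ensure that \eqref{e:R} holds for large $R$.

\subsection{Proof of Theorem \ref{t:M}}

We return to the setting of Section \ref{s:results}, with $d\ge2$. The lower bound follows from \eqref{e:LM} and Proposition \ref{p:low}.

For the upper bound, let $u>\gamma$, let $\eps$ satisfy \eqref{e:eps}, and choose an integer $R\ge3$ satisfying \eqref{e:R}. Take $n$ and $r$ as in Lemma \ref{l:holes}, and let $S\subset\X_n$ have at most $k(n)$ elements. Condition \eqref{e:holes} is exactly \eqref{e:hyp} with $E=E_S$ and $\cK=\cK_\ph$. So $G(A\setminus E_S,r)$ is connected, by Proposition \ref{p:crit}.

In particular, any two points of $\X_n\setminus S$ are joined by a path in this graph. By the definition of $E_S$, each intermediate vertex of the path can be replaced by a point of $\X_n\setminus S$ within distance $\eps r$ of it. This shows that $G(\X_n\setminus S,(1+2\eps)r)$ is connected. Since $S$ was arbitrary, $M_{n,k(n)}\le(1+2\eps)r$. By \eqref{e:r}, almost surely
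\[
\limsup_{n\to\infty}nM_{n,k(n)}^d/a_n\le(1+2\eps)^du.
\]
Letting $\eps\downarrow0$ and $u\downarrow\gamma$ along sequences completes the proof. \qed

\end{document}
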